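\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\la}{\lambda}

\begin{document}

\title[On solenoidal attractors of the cylinder]{On solenoidal attractors of the cylinder:\\ a short proof of the annulus theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bam\'on, Kiwi, Rivera-Letelier and Urz\'ua proved that, for a non-constant Lipschitz function $\tau$, the attractor of the skew product
$$(\theta,t)\mapsto(\ell\theta,\la t+\tau(\theta))$$
is a Jordan curve for only finitely many $\la\in(0,1)$, and is a closed annulus for all $\la$ near $1$. We give a short proof, valid for H\"older $\tau$. Centering the fibres of the attractor replaces $\tau$ by a function with mean zero on the preimages of each point. This function is a non-zero power series in $\la$ that converges beyond $\la=1$. Its zeros give the Jordan curves, and the annulus is obtained by comparing a maximum with a mean.
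\end{abstract}

\maketitle

\section{Introduction.}

Fix an integer $\ell\ge2$, write $\T=\R/\Z$, and let $m:\T\to\T$ be the map $m(\theta)=\ell\theta$. A number $\la\in(0,1)$ and a continuous function $\tau:\T\to\R$ determine the skew product
$$
A_{\la,\tau}:\T\times\R\to\T\times\R,\qquad
A_{\la,\tau}(\theta,t)=(\ell\theta,\la t+\tau(\theta)).
$$
Its non-wandering set $\Omega_{\la,\tau}$ is compact and attracts every orbit.

Tsujii~\cite{T} investigated the physical measure carried by this attractor. Its topology was taken up by Bam\'on, Kiwi, Rivera-Letelier and Urz\'ua, whose main result \cite[Theorem~1]{BKRU} is the Lipschitz case of the theorem below. Our aim is to give a short and self-contained proof.

\begin{theorem}\label{main}
Let $\tau:\T\to\R$ be a non-constant H\"older function.
\begin{enumerate}
\item The set $\cJ_\tau$ of those $\la\in(0,1)$ for which $\Omega_{\la,\tau}$ is a Jordan curve is finite.
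\item There is $\la_0\in(0,1)$ such that, whenever $\la_0\le\la<1$, the attractor $\Omega_{\la,\tau}$ is homeomorphic to $\T\times[0,1]$.
\end{enumerate}
\end{theorem}

Constant functions must be excluded, since their attractor is a horizontal circle for every $\la$. This hypothesis is tacit in \cite[Theorem~1]{BKRU} and explicit in the Main Lemma from which that theorem is deduced.

\subsection{On the proof.}
Call a continuous function on $\T$ \emph{balanced} if its mean over the $\ell$ preimages of each point is zero. There are three steps.
\begin{enumerate}
\item[(a)] If $\sigma$ is balanced, then $\Omega_{\la,\sigma}$ is a Jordan curve only for $\sigma=0$.
\item[(b)] If $\sigma$ is balanced, an explicit inequality forces $\Omega_{\la,\sigma}$ to be an annulus. It holds when $\la$ is near $1$ and $\sigma$ is near a given non-zero function.
\item[(c)] The map $A_{\la,\tau}$ is conjugate to $A_{\la,\sigma_\la}$, where $\sigma_\la$ is balanced and is a non-zero power series in $\la$ with radius of convergence greater than $1$.
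\end{enumerate}
Part (1) follows because $\sigma_\la$ has finitely many zeros in $[0,1]$. Part (2) follows from (b) after dividing $\sigma_\la$ by the largest possible power of $\la-1$.

\subsection{On the cohomological operators.}
Put $\cL_\la\mu=\mu\circ m-\la\mu$. The proof in \cite{BKRU} rests on a factorization of $\tau$ through finitely many of these operators, obtained by two inductions on Fourier coefficients and a compactness argument. This reduces part (2) to functions that are not coboundaries. For those, a closing argument and the construction of a sub-action produce periodic orbits with Birkhoff sums of both signs, and the attractor is estimated along backward orbits that shadow them.

None of these steps is needed here. The factorization becomes a by-product: it is the factorization of $\sigma_\la$ at its zeros (Theorem~\ref{factor}).

\subsection{Notes and references.}
We keep from \cite{BKRU} the description of the attractor and its boundaries, the conjugacies of Subsection~\ref{conj}, and the observation that the attractor fills the region between its boundaries once these are far enough from $t=0$. All of this is proved again below. Moreover, $\sigma_\la$ is essentially the ``canonical representative'' of \cite[\S3.2]{BKRU}. There it is defined by a Fourier series for fixed $\la$, and it plays no part in the proof of the main theorem.

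Writing a function as a coboundary plus a balanced function is Gordin's martingale decomposition~\cite{G}. Our version uses the resolvent, as do Kipnis and Varadhan~\cite{KV} and Maxwell and Woodroofe~\cite{MW}. De Lima and Smania~\cite{LS}, with contributions by Avila, extended the finiteness results of \cite{BKRU} on cohomological equations to many piecewise expanding maps, working with the kernel of the transfer operator. Ren and Shen \cite[proof of the Main Theorem]{RS} count the exceptional parameters of a Weierstrass-type function as zeros of a power series, and our proof of part (1) uses the same idea.

What we believe to be new is the estimate of Proposition~\ref{annulus}, together with its use on the leading term of $\sigma_\la$ at $\la=1$. We know of no other proof of part (2) besides the original one.

\subsection{Outline.}
Section~\ref{prelim} describes the attractor and introduces the averaging operator. Sections~\ref{sjordan} and~\ref{sannulus} contain steps (a) and (b). Section~\ref{scoho} contains step (c) and the proof of Theorem~\ref{main}, followed by the factorization. Section~\ref{sexample} computes a value of $\la_0$ in an example.

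\section{Preliminaries.}\label{prelim}

All functions on $\T$ are real and continuous, $\|\cdot\|$ is the supremum norm, and $\int f$ is the Lebesgue integral of $f$ over $\T$.

\subsection{The solenoid and the boundaries of the attractor.}
Let $\cS$ be the compact space of backward orbits of $m$, that is, of sequences $(\theta_k)_{k\ge0}$ in $\T$ with $\ell\theta_{k+1}=\theta_k$. Given $\la\in(0,1)$ and $\tau$, define a continuous map $h:\cS\to\T\times\R$ by
$$
h\bigl((\theta_k)\bigr)=\Bigl(\theta_0,\ \sum_{k\ge1}\la^{k-1}\tau(\theta_k)\Bigr).
$$

\begin{lemma}\label{basic}
Write $A=A_{\la,\tau}$ and $\Omega=\Omega_{\la,\tau}$. Then $\Omega=h(\cS)$ and $A(\Omega)=\Omega$, and every bounded set $E$ with $A(E)=E$ lies in $\Omega$. The largest and smallest heights $\rho^+(\theta)$ and $\rho^-(\theta)$ of a point of $\Omega$ over $\theta$ are continuous in $\theta$, and
\begin{equation}\label{max}
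\rho^+(\theta)=\max_{\ell\theta'=\theta}\bigl(\la\rho^+(\theta')+\tau(\theta')\bigr),\qquad
\rho^-(\theta)=\min_{\ell\theta'=\theta}\bigl(\la\rho^-(\theta')+\tau(\theta')\bigr).
\end{equation}
\end{lemma}

\begin{proof}
The set $K=h(\cS)$ is compact and meets every vertical line. We have $A\circ h=h\circ M$ for the bijection $M(\theta_0,\theta_1,\dots)=(\ell\theta_0,\theta_0,\theta_1,\dots)$ of $\cS$, so $A(K)=K$. Since $A$ contracts vertical lines by the factor $\la$, it follows that $\operatorname{dist}(A^nz,K)\to0$ uniformly for $z$ in a bounded set. In particular, a bounded set $E$ with $A(E)=E$ lies in $K$.

For the same reason, a point outside $K$ is not periodic and has a neighborhood $V$ disjoint from $A^n(V)$ for all large $n$. Shrinking $V$ takes care of the remaining $n\ge1$, so $\Omega\subset K$. Conversely, periodic points of $m$ are dense in $\T$, hence those of $M$ are dense in $\cS$, hence those of $A$ are dense in $K$. Thus $K\subset\Omega$.

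The equations \eqref{max} follow from $A(\Omega)=\Omega$. Finally, for $s\in\R$ the map $(\theta_k)\mapsto(\theta_k+s\ell^{-k})$ is a bijection from the backward orbits of $\theta$ to those of $\theta+s$. It changes the height of $h$ by at most $\omega(|s|)/(1-\la)$, where $\omega$ is the modulus of continuity of $\tau$. So $\rho^\pm$ are continuous.
\end{proof}

\subsection{Conjugacies.}\label{conj}
Suppose that
\begin{equation}\label{equiv}
\tau=c\,\sigma+\cL_\la\mu,\qquad c\in\R\setminus\{0\}.
\end{equation}
Then the homeomorphism $H(\theta,t)=(\theta,ct+\mu(\theta))$ satisfies $A_{\la,\tau}\circ H=H\circ A_{\la,\sigma}$, and so it maps $\Omega_{\la,\sigma}$ onto $\Omega_{\la,\tau}$. Taking $\mu$ constant shows that adding a constant to $\tau$ only translates the attractor.

\subsection{The averaging operator.}
The transfer operator of $m$ is
$$
Pf(\theta)=\frac1\ell\sum_{\ell\theta'=\theta}f(\theta').
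$$
It preserves inequalities, constants and integrals, and $P(f\circ m)=f$. The number $P^kf(\theta)$ is the mean of $f$ over $\ell^k$ equally spaced points, which is a Riemann sum. Hence $P^kf\to\int f$ uniformly, and if $f$ is $\alpha$-H\"older with constant $C$, where $0<\alpha\le1$, then
\begin{equation}\label{riemann}
\Bigl\|P^kf-\int f\Bigr\|\le C\ell^{-k\alpha}.
\end{equation}
A function $\sigma$ is balanced precisely when $P\sigma=0$. In that case every point has a preimage where $\sigma\ge0$ and a preimage where $\sigma\le0$.

\section{Jordan curve attractors.}\label{sjordan}

\begin{proposition}\label{jordan}
Let $\sigma$ be balanced and $\la\in(0,1)$. Then $\Omega_{\la,\sigma}$ is a Jordan curve if and only if $\sigma=0$.
\end{proposition}

\begin{proof}
If $\sigma=0$, the attractor is $\T\times\{0\}$. For any balanced $\sigma$, every point has a backward orbit $(\theta_k)$ with $\sigma(\theta_k)\ge0$ for all $k\ge1$, so $\rho^+\ge0$. Likewise $\rho^-\le0$. The graphs of $\rho^\pm$ are Jordan curves contained in $\Omega_{\la,\sigma}$, and a Jordan curve contains no other. So if $\Omega_{\la,\sigma}$ is a Jordan curve, then $\rho^+=\rho^-=0$. The circle $\T\times\{0\}$ is then invariant, which means that $\sigma=0$.
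\end{proof}

\section{Annular attractors.}\label{sannulus}

\begin{proposition}\label{annulus}
Let $\sigma$ be balanced and $\la\in(0,1)$. Suppose that, for some integer $N\ge1$,
\begin{equation}\label{crit}
\la^N\min P^N|\sigma|\;>\;2(1-\la^N)\|\sigma\|.
\end{equation}
Then $\Omega_{\la,\sigma}$ is homeomorphic to $\T\times[0,1]$.
\end{proposition}

\begin{proof}
Put $r=\min\rho^+$. We draw two inequalities from \eqref{max}. First, a maximum is at least the mean, and $P\sigma=0$, so
$$
\rho^+\ge\la P\rho^+ .
$$
Second, the maximum of $\sigma$ over the preimages of $\theta$ is non-negative. It is therefore also the maximum there of $\frac12(\sigma+|\sigma|)$, whose mean is $\frac12P|\sigma|(\theta)$. So
$$
\rho^+\ge\la r+\tfrac12P|\sigma| .
$$
Using the first inequality $N-1$ times and then the second, we get
$$
\rho^+\ge\la^{N-1}P^{N-1}\rho^+\ge\la^Nr+\tfrac12\la^{N-1}P^N|\sigma| .
$$
Taking minima gives $(1-\la^N)r\ge\frac12\la^{N-1}\min P^N|\sigma|$. By \eqref{crit}, this implies $\la\rho^+>\|\sigma\|$ everywhere. The same argument applied to $-\sigma$ gives $\la\rho^-<-\|\sigma\|$.

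Since $\rho^-<\rho^+$ are continuous, the set
$$E=\{(\theta,t):\rho^-(\theta)\le t\le\rho^+(\theta)\}\supset\Omega_{\la,\sigma}$$
is homeomorphic to $\T\times[0,1]$. The fibre of $A_{\la,\sigma}(E)$ over $\theta$ is the union of the intervals
$$
\bigl[\la\rho^-(\theta')+\sigma(\theta'),\ \la\rho^+(\theta')+\sigma(\theta')\bigr],\qquad \ell\theta'=\theta .
$$
They all contain $0$, so their union is an interval, and by \eqref{max} its endpoints are $\rho^\pm(\theta)$. Thus $A_{\la,\sigma}(E)=E$, and Lemma~\ref{basic} gives $E=\Omega_{\la,\sigma}$.
\end{proof}

\section{Cohomological operators.}\label{scoho}

\subsection{Reduction to balanced functions.}
Let $\tau$ be $\alpha$-H\"older with $\int\tau=0$. By \eqref{riemann}, for $|\la|<\ell^\alpha$ we may define
\begin{equation}\label{def}
\mu_\la=\sum_{k\ge0}\la^kP^{k+1}\tau,\qquad \sigma_\la=\tau-\cL_\la\mu_\la .
\end{equation}
For $\la\in(0,1)$, the number $\mu_\la(\theta)$ is the mean height of the attractor over $\theta$, when the successive preimages of $\theta$ are chosen uniformly at random.

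\begin{lemma}\label{series}
If $\tau\ne0$, then $\la\mapsto\sigma_\la$ is a non-zero power series with coefficients in the Banach space of balanced functions, and it converges for $|\la|<\ell^\alpha$. Consequently it has finitely many zeros in $[0,1]$, each of finite order.
\end{lemma}

\begin{proof}
Expanding \eqref{def} gives
$$
\sigma_\la=\sum_{k\ge0}\la^k\bigl(P^k\tau-(P^{k+1}\tau)\circ m\bigr).
$$
The $k$-th coefficient is balanced because $P(f\circ m)=f$, and its norm is $O(\ell^{-k\alpha})$ by \eqref{riemann}. If all the coefficients vanished, then $\|P^k\tau\|$ would not depend on $k$. As it tends to $0$, we would have $\tau=0$. The last assertion follows from the identity theorem for analytic functions, since $\ell^\alpha>1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
After subtracting a constant we may assume that $\int\tau=0$, and still $\tau\ne0$. Since $\tau=\sigma_\la+\cL_\la\mu_\la$, the attractor $\Omega_{\la,\tau}$ is homeomorphic to $\Omega_{\la,\sigma_\la}$ by Subsection~\ref{conj}.

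(1) By Proposition~\ref{jordan}, $\cJ_\tau=\{\la\in(0,1):\sigma_\la=0\}$. This set is finite by Lemma~\ref{series}.

(2) Let $n\ge0$ be the order of vanishing of $\sigma_\la$ at $\la=1$. Then
$$
\sigma_\la=(\la-1)^ng_\la ,
$$
where $g_\la$ is balanced and $g_\la\to g_1\ne0$ uniformly as $\la\to1$. By Subsection~\ref{conj} with $c=(\la-1)^n$, the attractor $\Omega_{\la,\tau}$ is homeomorphic to $\Omega_{\la,g_\la}$.

Since $P^N|g_1|\to\int|g_1|>0$ uniformly, we can fix $N\ge1$ with $\min P^N|g_1|>0$. Take $\sigma=g_\la$ in \eqref{crit} and let $\la\to1$. The left side tends to $\min P^N|g_1|$ and the right side tends to $0$. So Proposition~\ref{annulus} applies for all $\la<1$ close enough to $1$.
\end{proof}

\subsection{Factorization.}
Theorem~\ref{main} is now proved. The same series also yields the Main Lemma and Theorem~3 of \cite{BKRU}. We write $\mu_\la[\tau]$ and $\sigma_\la[\tau]$ to show the dependence on $\tau$, which is linear.

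\begin{theorem}\label{factor}
Let $\tau\ne0$ be $\alpha$-H\"older with $\int\tau=0$, and let $\la_1,\dots,\la_p$ be the zeros of $\sigma_\la[\tau]$ in $(0,1]$, repeated according to their orders. Then
$$\tau=\cL_{\la_1}\circ\dots\circ\cL_{\la_p}\,\varphi,$$
where $\varphi$ is $\alpha$-H\"older, $\int\varphi=0$, and $\varphi\ne\cL_\la f$ for all continuous $f$ and all $\la\in(0,1]$. Moreover $\cJ_\varphi=\emptyset$, and $A_{\la,\tau}$ is conjugate to $A_{\la,\varphi}$ for every $\la\in(0,1)\setminus\cJ_\tau$.
\end{theorem}

\begin{proof}
We first claim that $\sigma_\la[\psi]=0$ whenever $\la\in(0,1]$ and $\psi=\cL_\la f$ is H\"older with integral zero. Indeed, $P^{k+1}\psi=P^kf-\la P^{k+1}f$, so the series in \eqref{def} telescopes to $\mu_\la[\psi]=f-\lim_k\la^kP^kf$. This is $f$ if $\la<1$ and $f-\int f$ if $\la=1$. In both cases $\cL_\la\mu_\la[\psi]=\psi$, as claimed.

Now let $a\in(0,1]$ be a zero of $\sigma_\la[\tau]$. Then $\tau=\cL_a\nu$ with $\nu=\mu_a[\tau]$. The function $\nu$ has integral zero, and it is $\alpha$-H\"older because $P$ multiplies H\"older constants by at most $\ell^{-\alpha}$. Since $\tau=\cL_\la\nu+(\la-a)\nu$, the claim gives
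$$\sigma_\la[\tau]=(\la-a)\,\sigma_\la[\nu]$$
for $\la\in(0,1]$, and hence as power series. Removing the $p$ zeros in turn, we reach $\tau=\cL_{\la_1}\circ\dots\circ\cL_{\la_p}\varphi$ with
$$\sigma_\la[\tau]=(\la-\la_1)\cdots(\la-\la_p)\,\sigma_\la[\varphi],$$
where $\sigma_\la[\varphi]$ has no zero in $(0,1]$. Thus $\varphi\neq\cL_\la f$ by the claim, and $\cJ_\varphi=\emptyset$ by Proposition~\ref{jordan}. If $\la\in(0,1)\setminus\cJ_\tau$, then $\la$ is none of the $\la_i$, and by Subsection~\ref{conj} both $A_{\la,\tau}$ and $A_{\la,\varphi}$ are conjugate to $A_{\la,\sigma_\la[\varphi]}$.
\end{proof}

\section{An example.}\label{sexample}

Let $\ell=2$ and $\tau(\theta)=\cos2\pi\theta$. This function is balanced, so $\cJ_\tau$ is empty. We have $\|\tau\|=1$ and
$$
P^2|\tau|(\theta)=\tfrac12\bigl(|\cos(\pi\theta/2)|+|\sin(\pi\theta/2)|\bigr)\ge\tfrac12 .
$$
So \eqref{crit} holds with $N=2$ as soon as $\la^2/2>2(1-\la^2)$. The attractor is therefore a closed annulus for every $\la\in(2/\sqrt5,1)$. We do not claim that this threshold is sharp.

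\begin{thebibliography}{9}

\bibitem{BKRU}
R.~Bam\'on, J.~Kiwi, J.~Rivera-Letelier and R.~Urz\'ua,
\emph{On the topology of solenoidal attractors of the cylinder},
Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{23} (2006), 209--236.
Numbering follows arXiv:math/0403523.

\bibitem{G}
M.~I.~Gordin,
\emph{The central limit theorem for stationary processes},
Dokl. Akad. Nauk SSSR \textbf{188} (1969), 739--741.

\bibitem{KV}
C.~Kipnis and S.~R.~S.~Varadhan,
\emph{Central limit theorem for additive functionals of reversible Markov processes and applications to simple exclusions},
Comm. Math. Phys. \textbf{104} (1986), 1--19.

\bibitem{LS}
A.~de Lima and D.~Smania,
\emph{On infinitely cohomologous to zero observables},
Ergodic Theory Dynam. Systems \textbf{33} (2013); arXiv:0907.5013.

\bibitem{MW}
M.~Maxwell and M.~Woodroofe,
\emph{Central limit theorems for additive functionals of Markov chains},
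Ann. Probab. \textbf{28} (2000), 713--724.

\bibitem{RS}
H.~Ren and W.~Shen,
\emph{A dichotomy for the Weierstrass-type functions},
Invent. Math. \textbf{226} (2021); arXiv:2007.04312.

\bibitem{T}
M.~Tsujii,
\emph{Fat solenoidal attractors},
Nonlinearity \textbf{14} (2001), 1011--1027.

\end{thebibliography}

\end{document}
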